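\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{koro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf Isoperimetric Inequalities for Rotation Means\\[1mm] of Mixed Volumes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize {\bf Abstract.}
It is proved that, in every degree and for arbitrary convex reference bodies, the mean of order $-n/2$ of a mixed volume over all rotations is minimized precisely by Euclidean balls among convex bodies of given volume. This removes the restriction to zonoids from inequalities of Petty type, at half the exponent known for zonoids. A sharp Brunn--Minkowski inequality for the geometric mean over rotations is obtained for all compact sets, as is a sharp Sobolev inequality for the rotations of an arbitrary norm. The same method shows that all intrinsic volumes are log-convex along one-parameter groups of positive definite maps. Hence their minimal positions are unique and are characterized by the isotropy of an area measure.
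\end{quote}

\section{Introduction}

Several Euclidean isoperimetric inequalities bound an arithmetic mean from below, and become much stronger when this mean is replaced by one of negative order. Surface area, for instance, is a multiple of the mean volume of the hyperplane projections of a convex body in $\R^n$. Petty's projection inequality \cite{petty71} says that the mean of order $-n$ is still minimized by balls. Its functional form is Zhang's affine Sobolev inequality \cite{zhang99}, extended to functions of bounded variation by Wang \cite{wang12}. The corresponding statement for projections of any dimension was conjectured by Lutwak and proved by Milman and Yehudayoff \cite{MY}.

Haberl and Schuster \cite{HS} placed Petty's inequality and the Euclidean one in a single family. They measure perimeter with respect to a zonoid of revolution and take the mean of order $-n$ over all positions of its axis. This was carried over to lower degrees in \cite{BS,HKS}. These results rest on the fact that a mixed volume with zonoids is a positive average of volumes of projections, so that Jensen's inequality reduces the problem to an affine one. For other bodies there is no such representation, and the final question of \cite{HS} is whether the restriction to zonoids is needed. Degree one is an exception, since there the Blaschke--Santal\'o inequality applies (see \cite{HofS}). Arbitrary reference bodies are also admitted in \cite{HLPRY}, but there they are moved by all linear maps and not only by rotations.

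In this article we prove a sharp inequality of this kind for \emph{all} mixed volumes. The degree is arbitrary, and the reference bodies need not be zonoids, centrally symmetric, or bodies of revolution. The exponent we obtain is $-n/2$. We do not reach $-n$ in general, so the question of \cite{HS} is not settled here in its original form. We then drop convexity of the variable body as well: in the geometric mean over rotations, the Minkowski sum of a compact set with a given convex body has least volume when the set is a ball.

The proofs do not reduce to an affine isoperimetric inequality. We write a mixed volume as an integral of minors of the Hessian of a Brenier potential over a translate of a normal fan. The translation is free, and we choose it at random. For one particular distribution, the directions of the cones through any given point are distributed like a linear image of the invariant measure on the Grassmannian, and the negative moment can be evaluated pointwise. The use of gradient maps to compute mixed volumes goes back to Gromov \cite{gromov} and to Alesker, Dar, and Milman \cite{ADM}. The weighted fans are those of McMullen \cite{mcmullen} and of tropical geometry, and related representations by measures on flags appear in \cite{HRW}.

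The same integral formula applies to a second way of making a Euclidean inequality affine, namely optimizing it over volume preserving linear maps. Giannopoulos and Milman \cite{GM} showed that a body which minimizes an intrinsic volume among its images under such maps has an isotropic area measure. The converse and the uniqueness of the minimal position are known for surface area \cite{petty61} and mean width \cite{GM}. We prove both for all intermediate intrinsic volumes, for which we know of no earlier proof.

\section{Statement of principal results}

Throughout, $n\ge 2$, and a convex body is a nonempty compact convex subset of $\R^n$. We write $|\cdot|$ for the Euclidean norm and for volume in the appropriate dimension, $B$ for the unit ball, and $\omega_k$ for the volume of the $k$-dimensional unit ball. If $A$ is compact, then $B_A$ is the centered ball of the same volume. Integration over $\SO(n)$ and over the Grassmannian $G(n,k)$ is with respect to the invariant probability measures.

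Let $1\le k\le n-1$ and let $\bL=(L_1,\dots,L_{n-k})$ be a tuple of convex bodies. We write $V(K[k],\bL)$ for the mixed volume of $k$ copies of $K$ with $L_1,\dots,L_{n-k}$. For $\theta\in\SO(n)$, we put $\theta\bL=(\theta L_1,\dots,\theta L_{n-k})$.

\medskip
\noindent{\bf Examples:}
\begin{enumerate}
\item[(a)] If the $L_i$ are linearly independent segments, then $V(K[k],\theta\bL)$ is a multiple of the volume of the projection of $K$ onto $\theta E$, for a fixed $E\in G(n,k)$.
\item[(b)] If $k=n-1$ and $L_1$ is a zonoid of revolution, then $V(K[n-1],\theta L_1)$ depends only on the axis of $\theta L_1$. Up to a factor, it is the support function of the body $\Phi^\mu K$ of \cite{HS}.
\item[(c)] If $n\ge3$ and the $L_i$ are equal to a simplex or a cross-polytope, then they are neither zonoids nor bodies of revolution.
\end{enumerate}

Our main result covers all of these cases.

\begin{satz}\label{T1}
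Let $1\le k\le n-1$, and let $\bL$ be any tuple of $n-k$ convex bodies with $V(B[k],\bL)>0$. If $K$ is a convex body with nonempty interior, then
\begin{equation}\label{main}
\left(\int_{\SO(n)}V(K[k],\theta\bL)^{-n/2}\,d\theta\right)^{-2/n}\ge V(B_K[k],\bL),
\end{equation}
with equality if and only if $K$ is a Euclidean ball.
\end{satz}

The arithmetic mean of $V(K[k],\theta\bL)$ is a multiple of the intrinsic volume $V_k(K)$. Hence, for every $\bL$, Theorem \ref{T1} directly implies the classical inequality between $V_k$ and volume. It also shows that $V(K[k],\theta\bL)\le\varepsilon V(B_K[k],\bL)$ holds only on a set of rotations of measure at most $\varepsilon^{n/2}$. In Example (a), the exponent $-n$ is the best possible one \cite{MY}, so the exponent in (\ref{main}) is optimal up to a factor of at most two.

For sets which need not be convex, mixed volumes are replaced by volumes of Minkowski sums.

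\begin{satz}\label{T2}
If $A\subseteq\R^n$ is a compact set of positive volume and $L$ is a convex body, then
\begin{equation}\label{BM}
\exp\int_{\SO(n)}\log|A+\theta L|\,d\theta\ \ge\ |B_A+L|.
\end{equation}
\end{satz}

The Brunn--Minkowski inequality gives only the lower bound $|B_A+B_L|$, which ignores the shape of $L$. In contrast, (\ref{BM}) is an equality for every $L$ when $A$ is a ball. In particular, among compact sets of given volume, balls minimize the invariant measure of the congruent copies of a given convex body that meet the set. The convexity of $L$ cannot be dropped: take for $L$ two distant points, and for $A$ two equal balls whose centers are the same distance apart.

The case $k=n-1$ of Theorem \ref{T1} has a functional form. For $f\in BV(\R^n)$, let $\sigma_f$ be the density of $Df$ with respect to $|Df|$. We denote the support function of $L$ by $h(L,\cdot)$ and its mean width by $w(L)$.

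\begin{satz}\label{T3}
Let $L\neq\{0\}$ be an origin-symmetric convex body. If $f\in BV(\R^n)$ is not $0$ a.e., then
\[
\left(\int_{\SO(n)}\left(\int_{\R^n}h(\theta L,\sigma_f)\,d|Df|\right)^{-n/2}d\theta\right)^{-2/n}\ge\frac{n\omega_n^{1/n}w(L)}{2}\,\|f\|_{\frac n{n-1}},
\]
with equality if and only if $f$ is a multiple of the characteristic function of a Euclidean ball.
\end{satz}

Thus, for every norm, averaging over rotations allows the volume radius of $L$ in Gromov's Sobolev inequality to be replaced by the larger quantity $w(L)/2$.

Our last result concerns linear maps. Let $S_j(K,\cdot)$ denote the area measure of order $j$ of $K$. A measure on $\mathbb S^{n-1}$ is \emph{isotropic} if the integral of $u\otimes u$ with respect to it is a multiple of the identity.

\begin{satz}\label{T4}
Let $1\le j\le n-1$, and let $K$ be a convex body with nonempty interior. For every symmetric matrix $D$, the function $t\mapsto\log V_j(e^{tD}K)$ is convex. Moreover,
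\[V_j(K)\le V_j(TK)\quad\mbox{for all }T\in\mathrm{SL}(n)\]
if and only if $S_j(K,\cdot)$ is isotropic. In this case, equality holds only for orthogonal $T$.
\end{satz}

\section{Background material}

For the facts on convex bodies collected here we refer to \cite{schneider}.

\medskip
Let $P_E$ be the orthogonal projection onto a subspace $E$. If $S$ is a symmetric matrix, we write $S_E$ for the determinant of the quadratic form $S$ restricted to $E$, taken in an orthonormal basis, and we put $S_{\{0\}}=1$. For positive definite $S$, the identity of Furstenberg and Tzkoni \cite{FT} on the sections of an ellipsoid reads
\begin{equation}\label{FTid}
\int_{G(n,k)}S_E^{-n/2}\,dE=(\det S)^{-k/2}.
\end{equation}
We also need the inequality
\begin{equation}\label{logminor}
\log S_E\ge\tr(P_E\log S).
\end{equation}
To see it, diagonalize the restricted form in an orthonormal basis of $E$ and use $\log(e\cdot Se)\ge e\cdot(\log S)e$ for unit vectors $e$.

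We call a function $\varphi:\R^n\to\R$ \emph{regular} if it is smooth, its Hessian is everywhere positive definite, and its gradient is bounded. The closure $K_\varphi$ of $\nabla\varphi(\R^n)$ is then a convex body, and $h(K_\varphi,\cdot)$ is the recession function of $\varphi$. The basic example is
\[\psi(x)=\sqrt{1+|x|^2}.\]
Here $K_\psi=B$ and, for $E\in G(n,k)$,
\begin{equation}\label{psi}
(D^2\psi(x))_E=\psi(x)^{-k-2}\,(1+|P_{E^\perp}x|^2).
\end{equation}

By Alexandrov's theorem, a convex function $\varphi$ is twice differentiable almost everywhere. Its pointwise Hessian $D^2\varphi$ is the density of the absolutely continuous part of its distributional Hessian, which is a positive semi-definite matrix valued measure. In particular, the Hessians of the standard mollifications of $\varphi$ converge to $D^2\varphi$ almost everywhere. We use Brenier's theorem in the following form, which requires no moment assumptions.

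\begin{theorem}\label{brenier} \emph{(McCann \cite{mccann95,mccann97})}
Let $\varphi_0$ be regular with $K_{\varphi_0}=B$, and let $A$ be compact with $|A|=\omega_n$. Then there is a convex function $\varphi:\R^n\to\R$ such that, for a.e.\ $x\in\R^n$,
\[\nabla\varphi(x)\in A\qquad\mbox{and}\qquad\det D^2\varphi(x)=\det D^2\varphi_0(x).\]
\end{theorem}

Let $P$ be a polytope, possibly with empty interior, and let $\mathcal N_k$ be the set of its $k$-dimensional normal cones. Each $N\in\mathcal N_k$ is the normal cone of an $(n-k)$-dimensional face $F_N$. The linear hull $E_N$ of $N$ is the orthogonal complement of that face. We have
\begin{equation}\label{intr}
V_{n-k}(P)=\sum_{N\in\mathcal N_k}|F_N|\,\frac{|N\cap B|}{\omega_k}.
\end{equation}

Now let $\bP=(P_1,\dots,P_{n-k})$ be a tuple of polytopes and $P=\sum\lambda_iP_i$ with $\lambda_i>0$. The normal cones of $P$ do not depend on the $\lambda_i$, and $F_N=\sum\lambda_iF_{i,N}$ with faces $F_{i,N}$ of $P_i$. For $N\in\mathcal N_k$, let $w_N\ge0$ be the $(n-k)$-dimensional mixed volume of $F_{1,N},\dots,F_{n-k,N}$.

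If $R\in\mathcal N_{k-1}$, then the facets of $F_R$ are the $F_N$ with $R\subset N\in\mathcal N_k$. The outer normal of $F_N$ in $F_R$ is the unit vector $\nu_N\in E_N$ which is orthogonal to $R$ and points from $R$ into $N$. Minkowski's relation $\sum|F_N|\nu_N=0$ holds for all $\lambda_i>0$, and comparing coefficients gives
\begin{equation}\label{balance}
\sum_{N\supset R}w_N\,\nu_N=0.
\end{equation}

Finally, we recall Wang's extension of the convexification of Lutwak, Yang, and Zhang \cite{LYZ}.

\begin{theorem}\label{wang} \emph{(Wang \cite{wang12})}
If $f\in BV(\R^n)$ is not $0$ a.e., then there is a unique origin-symmetric convex body $\langle f\rangle$ with nonempty interior such that
\[\int_{\R^n}g(\sigma_f)\,d|Df|=\int_{\mathbb S^{n-1}}g\,dS_{n-1}(\langle f\rangle,\cdot)\]
for all even continuous $g$. Moreover, $|\langle f\rangle|^{(n-1)/n}\ge\|f\|_{n/(n-1)}$, with equality if and only if $f$ is a multiple of the characteristic function of a centrally symmetric convex body. That body is then homothetic to $\langle f\rangle$.
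\end{theorem}

\section{Auxiliary results}

We begin by decomposing a Minkowski sum along a translate of a normal fan. Integrals over $k$-dimensional cones are taken with respect to $\mathcal H^k$.

\begin{lem}\label{decomp}
Let $P$ be a polytope, $a\in\R^n$, and $\varphi:\R^n\to\R$ convex. Let $M$ be a Borel set on which $\varphi$ is twice differentiable with positive definite Hessian. If $\nabla\varphi(M)$ is contained in a compact set $A$, then
\begin{equation}\label{dec}
|A+P|\ge\sum_{k=0}^n\sum_{N\in\mathcal N_k}|F_N|\int_{M\cap(a+N)}(D^2\varphi(x))_{E_N}\,dx.
\end{equation}
Equality holds if $\varphi$ is regular, $M=\R^n$, and $A=K_\varphi$.
\end{lem}

\noindent{\it Proof.}
The subdifferential of $\chi=h(P,\cdot-a)$ equals $F_N$ on $a+\mathrm{relint}\,N$. Consider the map $(x,p)\mapsto\nabla\varphi(x)+p$, defined for $x\in M$ and $p\in\partial\chi(x)$. Its values lie in $A+P$.

This map is injective. Indeed, suppose that $(x,p)$ and $(x',p')$ have the same image. The two non-negative numbers $(\nabla\varphi(x)-\nabla\varphi(x'))\cdot(x-x')$ and $(p-p')\cdot(x-x')$ then have sum zero. Hence $\varphi$ is affine on $[x,x']$. Since $D^2\varphi(x)$ is positive definite, $x=x'$, and so $p=p'$.

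On the piece $(M\cap(a+\mathrm{relint}\,N))\times F_N$, the map is differentiable relative to its domain. Its derivative is block triangular with respect to $E_N\oplus E_N^\perp$ and has determinant $(D^2\varphi(x))_{E_N}$. The area formula \cite[3.1.8 and 3.2.3]{federer} now gives (\ref{dec}).

If $\varphi$ is regular and $M=\R^n$, then the image of the map is the range of $\partial(\varphi+\chi)$. The recession function of $\varphi+\chi$ is the support function of $K_\varphi+P$, so this range contains the interior of $K_\varphi+P$. \qed

Fix $1\le k\le n-1$ for the rest of this section. Let
\[\F=\{(u,E):E\in G(n,k),\ u\in E\cap\mathbb S^{n-1}\}.\]
The group $\SO(n)$ acts transitively on $\F$, and we denote the invariant probability measure by $\sigma$. For a tuple $\bP$ of $n-k$ polytopes, define a measure $\mu_\bP$ on $\F$ by
\[\int_\F g\,d\mu_\bP=\frac1{k\binom nk}\sum_{N\in\mathcal N_k}w_N\int_{N\cap\mathbb S^{n-1}}g(u,E_N)\,d\mathcal H^{k-1}(u).\]
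Clearly, $\mu_{\theta\bP}$ is the image of $\mu_\bP$ under $\theta\in\SO(n)$.

\begin{koro}\label{rep}
If $\varphi$ is regular, then, for every $a\in\R^n$,
\begin{equation}\label{flagrep}
V(K_\varphi[k],\bP)=\int_\F\int_0^\infty (D^2\varphi(a+ru))_E\,kr^{k-1}\,dr\,d\mu_\bP(u,E).
\end{equation}
In particular, $\mu_\bP(\F)=V(B[k],\bP)$.
\end{koro}

\noindent{\it Proof.}
Apply the equality in Lemma \ref{decomp} to $P=\sum\lambda_iP_i$. Both sides are polynomials in the $\lambda_i$, and the coefficients of $\lambda_1\cdots\lambda_{n-k}$ give
\[\binom nkV(K_\varphi[k],\bP)=\sum_{N\in\mathcal N_k}w_N\int_{a+N}(D^2\varphi(x))_{E_N}\,dx.\]
In polar coordinates this is (\ref{flagrep}). For the last claim, take $\varphi=\psi$ and $a=0$, and use (\ref{psi}) together with
\begin{equation}\label{radial}
\int_0^\infty(1+r^2)^{-(k+2)/2}\,kr^{k-1}\,dr=1.
\end{equation}
\qed

For an arbitrary tuple $\bL$, choose tuples of polytopes $\bP^m\to\bL$. The total masses of the $\mu_{\bP^m}$ converge, so we may assume that these measures converge weakly. We fix such a sequence and call the limit $\mu_\bL$. It is a non-negative measure with
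\begin{equation}\label{mass}
\mu_\bL(\F)=V(B[k],\bL).
\end{equation}

The next proposition is our substitute for the representation of zonoids by projections. The function $X$ in it does not depend on $\bL$.

\begin{prop}\label{key}
Let $K$ be a convex body with $|K|=\omega_n$. There is a lower semicontinuous function $X:\F\to(0,\infty]$ with the following properties.
\begin{enumerate}
\item[(i)] For every $\bL$ and every $\theta\in\SO(n)$,
\[V(K[k],\theta\bL)\ge\int_\F X(\theta u,\theta E)\,d\mu_\bL(u,E).\]
\item[(ii)] $\int_\F X^{-n/2}\,d\sigma\le1$, and equality is possible only if $K$ is a ball.
\end{enumerate}
\end{prop}

\noindent{\it Proof.}
Let $\pi$ be the probability density on $\R^n$ proportional to
\[(1+|a|^2)^{-(n+k+2)/2}.\]
For a convex function $\varphi$ on $\R^n$, put
\[
\kappa(x,u)=\int_0^\infty\pi(x-ru)\,kr^{k-1}\,dr,\qquad X_\varphi(u,E)=\int_{\R^n}(D^2\varphi(x))_E\,\kappa(x,u)\,dx.
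\]
By Fatou's lemma, $X_\varphi$ is lower semicontinuous. Integrating (\ref{flagrep}) against $\pi(a)\,da$, we obtain, for regular $\varphi$,
\begin{equation}\label{Xrep}
V(K_\varphi[k],\bP)=\int_\F X_\varphi\,d\mu_\bP.
\end{equation}
The function $X_\psi$ is rotation invariant and hence constant. By (\ref{Xrep}) and Corollary \ref{rep}, $X_\psi=1$.

Now let $\varphi$ be given by Theorem \ref{brenier} for $\varphi_0=\psi$ and $A=K$. We write
\[X=X_\varphi,\qquad S=D^2\varphi,\qquad H=D^2\psi,\]
so that $\det S=\det H>0$ almost everywhere.

\medskip
(i) Let $\varphi_\varepsilon$ be the sum of $\varepsilon\psi$ and a mollification of $\varphi$ at scale $\varepsilon$. Then $\varphi_\varepsilon$ is regular, $K_{\varphi_\varepsilon}\subseteq K+\varepsilon B$, and $D^2\varphi_\varepsilon\to S$ a.e.\ as $\varepsilon\to0$. By (\ref{Xrep}), the monotonicity and continuity of mixed volumes, and Fatou's lemma,
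\[V(K[k],\bP)\ge\int_\F X\,d\mu_\bP\]
for every tuple of polytopes. Apply this to $\theta\bP^m$ and let $m\to\infty$. Since $X$ is non-negative and lower semicontinuous, (i) follows.

\medskip
(ii) As $X_\psi=1$, the measure $H_E\,\kappa(x,u)\,dx$ is a probability measure for each $(u,E)\in\F$, and $X(u,E)$ is the mean of $S_E/H_E$ with respect to it. By Jensen's inequality,
\begin{equation}\label{jensen}
X(u,E)^{-n/2}\le\int_{\R^n}S_E^{-n/2}H_E^{(n+2)/2}\,\kappa(x,u)\,dx.
\end{equation}
For fixed $E$, the mean of $\kappa(x,u)$ over $u\in E\cap\mathbb S^{n-1}$ is
\[
\frac1{\omega_k}\int_E\pi(x-y)\,dy=c\,(1+|P_{E^\perp}x|^2)^{-(n+2)/2}=m(x)\,H_E^{-(n+2)/2}.
\]
Here $c=c(n,k)>0$ and, by (\ref{psi}), the function $m=c\,\psi^{-(k+2)(n+2)/2}$ does not depend on $E$. The exponent in $\pi$ was chosen for this identity. When (\ref{jensen}) is integrated over $\F$, the powers of $H_E$ cancel, and (\ref{FTid}) gives
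\[
\int_\F X^{-n/2}\,d\sigma\le\int_{\R^n}m\int_{G(n,k)}S_E^{-n/2}\,dE\,dx=\int_{\R^n}m\,(\det H)^{-k/2}\,dx.
\]
The same computation with $H$ in place of $S$ consists of equalities only. Since $X_\psi=1$, it shows that the last integral equals $1$.

\medskip
Suppose now that equality holds in (ii). Then (\ref{jensen}) is an equality between finite positive numbers for a.e.\ $(u,E)$. Since $\kappa>0$, the ratio $S(x)_E/H(x)_E$ is a.e.\ constant in $x$ for a.e.\ $E$. By Fubini's theorem and continuity in $E$, there are a set $M\subseteq\R^n$ of full measure and a positive function $\lambda$ on $G(n,k)$ such that
\begin{equation}\label{ratio}
S(x)_E=\lambda(E)\,H(x)_E\qquad\mbox{for all }x\in M,\ E\in G(n,k).
\end{equation}

We claim that $\lambda$ is constant. Fix a subspace $E_0$ of dimension $k-1$ and a two-dimensional subspace $W\subseteq E_0^\perp$. For $v\in W\setminus\{0\}$, put $E_v=E_0+\R v$. Then
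\[s_x(v)=|v|^2S(x)_{E_v}\qquad\mbox{and}\qquad h_x(v)=|v|^2H(x)_{E_v}\]
are Gram determinants, and hence positive definite quadratic forms on $W$. By (\ref{psi}), $h_x$ is a positive multiple of $c_x|v|^2-(x\cdot v)^2$ for some number $c_x$. Choose $x,x'\in M$ with linearly independent projections onto $W$. Then $h_x$ and $h_{x'}$ are not proportional, while (\ref{ratio}) gives
\[s_xh_{x'}=s_{x'}h_x.\]
Positive definite binary quadratic forms are irreducible over $\R$, so $s_x$ is a multiple of $h_x$. Thus $\lambda(E_v)$ does not depend on $v$. Any two elements of $G(n,k)$ are joined by a finite chain of such families, which proves the claim.

Diagonalize $S(x)$ and $H(x)$ simultaneously. By (\ref{ratio}), all products of $k$ of the $n$ eigenvalues of $H(x)^{-1}S(x)$ coincide. Since $1\le k\le n-1$, the eigenvalues are equal, and $\det S=\det H$ yields $S=H$ a.e. The distributional Hessian of $\varphi-\psi$ is therefore the singular part of that of $\varphi$, so $\varphi-\psi$ is convex. Consequently, for some $b\in\R^n$ and $b_0\in\R$,
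\[\psi(x)+b\cdot x+b_0\le\varphi(x)\le\varphi(0)+h(K,x)\qquad\mbox{for all }x.\]
It follows that $B+b\subseteq K$. The two bodies have the same volume, so $K=B+b$. \qed

\section{Proof of the main results}

\noindent{\it Proof of Theorem \ref{T1}.}
By homogeneity, we may assume that $|K|=\omega_n$ and $V(B[k],\bL)=1$. Then $\mu_\bL$ is a probability measure by (\ref{mass}). Proposition \ref{key}\,(i) and Jensen's inequality give
\[V(K[k],\theta\bL)^{-n/2}\le\int_\F X(\theta u,\theta E)^{-n/2}\,d\mu_\bL(u,E).\]
Integrate over $\theta$. Since $\SO(n)$ acts transitively on $\F$, we obtain
\[\int_{\SO(n)}V(K[k],\theta\bL)^{-n/2}\,d\theta\le\int_\F X^{-n/2}\,d\sigma\le1.\]
By Proposition \ref{key}\,(ii), equality forces $K$ to be a ball. The converse is clear. \qed

We note two consequences. The first improves Theorem \ref{T2} for convex sets. The second gives the exponent $-n$ when at least $k$ of the reference bodies are balls.

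\begin{koro}\label{cor}
Let $K$ be a convex body with nonempty interior.
\begin{enumerate}
\item[(i)] For every convex body $L$,
\[\left(\int_{\SO(n)}|K+\theta L|^{-n/2}\,d\theta\right)^{-2/n}\ge|B_K+L|.\]
\item[(ii)] If $j<n-k$ of the bodies in $\bL$ are equal to $B$, then (\ref{main}) holds for the mean of order $-n(k+j)/(2k)$.
\end{enumerate}
\end{koro}

\noindent{\it Proof.}
For (i), expand $|K+\theta L|$ in mixed volumes, and use Minkowski's inequality for negative exponents together with Theorem \ref{T1}. Terms with $V(B[k],L[n-k])=0$ vanish identically.

For (ii), write $\bL=(B[j],\bL')$ and normalize as in the proof of Theorem \ref{T1}. Then $V(B[k+j],\theta\bL')=1$, and the general Aleksandrov--Fenchel inequality gives
\[V(K[k],\theta\bL)^{k+j}\ge V(K[k+j],\theta\bL')^k.\]
It remains to apply Theorem \ref{T1} in degree $k+j$. \qed

For a non-convex set, the individual terms on the right of (\ref{dec}) may depend on the translation $a$. We must then use the same distribution of $a$ in all degrees, whereas the density $\pi$ above depends on $k$. We take the Gaussian distribution and adapt the reference function $\varphi_0$ instead.

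Let $\gamma_d$ be the standard Gaussian density in dimension $d$. For $E\in G(n,k)$, put
\[\gamma_E(x)=\int_E\gamma_n(x-y)\,dy=\gamma_{n-k}(P_{E^\perp}x).\]

\begin{lem}\label{isot}
Let $c_1,\dots,c_{n-1}\ge0$, not all zero. There is a regular function $\varphi_0$ with $K_{\varphi_0}=B$ and the following property. For every $x\ne0$, the matrix
\[T(x)=\sum_{k=1}^{n-1}c_k\int_{G(n,k)}P_{H^{1/2}E}\;H_E\,\gamma_E(x)\,dE,\qquad H=D^2\varphi_0(x),\]
is a multiple of the identity.
\end{lem}

\noindent{\it Proof.}
For $r>0$, let
\[g_k(r)=\int_{\R^{n-k}}\left(1-\frac{|z|^2}{r^2}\right)_+^{k/2}\gamma_{n-k}(z)\,dz.\]
Substituting $z=rz'$ shows that $g_k(r)=r^{n-k}G_k(r^2)$, where $G_k$ is smooth and positive on $\R$. Moreover, $g_k'>0$, and $g_k(r)\to1$ as $r\to\infty$. Put $b_k=k\omega_kc_k$, and define $\rho(r)>0$ by
\begin{equation}\label{rho}
\sum_{k=1}^{n-1}b_k\,g_k(r)\,\rho(r)^{k-n}=\sum_{k=1}^{n-1}b_k.
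\end{equation}
This equation has a unique positive solution. By the implicit function theorem, $\rho(r)=r\eta(r^2)$ with $\eta$ smooth and positive on $\R$. Also $\rho'>0$, and $\rho(r)\to1$ as $r\to\infty$. Hence
\[\varphi_0(x)=\int_0^{|x|}\rho(r)\,dr\]
is regular, and $K_{\varphi_0}=B$.

Let $x=re$ with $|e|=1$. The matrix $H$ has the eigenvalue $\rho'$ in direction $e$ and the eigenvalue $\rho/r$ on $e^\perp$. By symmetry, $T=T(x)$ commutes with all orthogonal maps fixing $e$. It is therefore enough to show that $n\,e\cdot Te=\tr T$.

With $s=|P_Ee|^2$, we have
\[
H_E=\Big(\frac\rho r\Big)^{k-1}\Big(s\rho'+(1-s)\frac\rho r\Big),\qquad
\big(e\cdot P_{H^{1/2}E}\,e\big)\,H_E=\Big(\frac\rho r\Big)^{k-1}s\rho'.
\]
Let $\alpha_k$ and $\beta_k$ be the integrals over $G(n,k)$ of $s\gamma_E(x)$ and $(1-s)\gamma_E(x)$, respectively. Then
\begin{equation}\label{trace}
n\,e\cdot Te-\tr T=\sum_{k=1}^{n-1}c_k\Big(\frac\rho r\Big)^{k-1}\Big((n-k)\alpha_k\rho'-k\beta_k\frac\rho r\Big).
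\end{equation}

To compute $\alpha_k$ and $\beta_k$, we fix $E$ and average over $x\in r\mathbb S^{n-1}$ instead. Write $x=y+z$ with $y\in E$ and $z\in E^\perp$. The surface measure is $(r/|y|)\,d\mathcal H^{k-1}(y)\,dz$, where $|y|^2=r^2-|z|^2$, and $s=|y|^2/r^2$. This gives
\[
n\omega_nr^{n-1}\alpha_k=k\omega_kr^{k-1}g_k(r),\qquad n\omega_nr^{n-1}\beta_k=\omega_kr^kg_k'(r).
\]
Therefore, (\ref{trace}) equals
\[
\frac{r^{1-n}}{n\omega_n}\sum_{k=1}^{n-1}b_k\rho^{k-1}\big((n-k)g_k\rho'-g_k'\rho\big)
=-\frac{r^{1-n}\rho^n}{n\omega_n}\,\frac d{dr}\sum_{k=1}^{n-1}b_kg_k\rho^{k-n},
\]
which vanishes by (\ref{rho}). \qed

\noindent{\it Proof of Theorem \ref{T2}.}
We may assume that $|A|=\omega_n$ and that $L$ is not a point. Approximating $L$ from the inside, we may also assume that $L=P$ is a polytope. Let $\varphi_0$ be the function of Lemma \ref{isot} for $c_k=V_{n-k}(P)$, and let $\varphi$ be given by Theorem \ref{brenier}. Put
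\[S=D^2\varphi,\qquad H=D^2\varphi_0,\qquad R(x,E)=S(x)_E/H(x)_E.\]

For $\theta\in\SO(n)$, define a measure $\nu_\theta$ on the pairs $(x,E)$ with $x\in\R^n$ and $1\le\dim E\le n-1$ by
\[
\int g\,d\nu_\theta=\sum_{k=1}^{n-1}\sum_{N\in\mathcal N_k}|F_N|\int_{\R^n}\int_{a+\theta N}g(x,\theta E_N)\,H(x)_{\theta E_N}\,dx\;\gamma_n(a)\,da.
\]
We apply Lemma \ref{decomp} to $\theta P$, once with $\varphi_0$ and once with $\varphi$, and integrate against $\gamma_n(a)\,da$. The exceptional null set of $\varphi$ disappears in this integration. In both cases, the terms with $k=0$ and $k=n$ contribute $|P|$ and $\omega_n$. Hence
\[
|B+P|=|P|+\omega_n+\int1\,d\nu_\theta,\qquad |A+\theta P|\ge|P|+\omega_n+\int R\,d\nu_\theta.
\]
The concavity of the logarithm gives
\begin{equation}\label{logJ}
\log\frac{|A+\theta P|}{|B+P|}\ge\frac1{|B+P|}\int\log R\,d\nu_\theta.
\end{equation}

The integrals $\int R\,d\nu_\theta$ are bounded in $\theta$. So the positive part of $\log R$ is integrable, and we may change the order of integration. By rotation invariance and (\ref{intr}),
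\begin{equation}\label{avg}
\int_{\SO(n)}\int\log R\,d\nu_\theta\,d\theta=\int_{\R^n}\sum_{k=1}^{n-1}c_k\int_{G(n,k)}(\log R)\,H_E\,\gamma_E(x)\,dE\,dx.
\end{equation}
Let $\tilde S=H^{-1/2}SH^{-1/2}$. Then $\det\tilde S=1$ a.e., and $R=\tilde S_{H^{1/2}E}$. By (\ref{logminor}), the sum on the right of (\ref{avg}) is at least $\tr(T(x)\log\tilde S(x))$. By Lemma \ref{isot}, this is a multiple of $\tr\log\tilde S=\log\det\tilde S=0$. Thus (\ref{avg}) is non-negative, and integrating (\ref{logJ}) over $\theta$ completes the proof. \qed

\section{Applications to Sobolev inequalities and extremal positions}

\noindent{\it Proof of Theorem \ref{T3}.}
By Theorem \ref{wang},
\[\int_{\R^n}h(\theta L,\sigma_f)\,d|Df|=nV(\langle f\rangle[n-1],\theta L).\]
Since $V(B[n-1],L)=\omega_nw(L)/2$, Theorem \ref{T1} shows that the left-hand side of the desired inequality is at least
\[\frac{n\omega_n^{1/n}w(L)}2\,|\langle f\rangle|^{(n-1)/n},\]
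with equality if and only if $\langle f\rangle$ is a ball. The inequality and its equality cases now follow from the second part of Theorem \ref{wang}. \qed

For Theorem \ref{T4}, we use Corollary \ref{rep} with an explicit potential.

\begin{prop}\label{logconv}
Let $1\le k\le n-1$ and $V(B[k],\bL)>0$. For every symmetric matrix $D$, the function
\[F(t)=V(e^{tD}B[k],\bL)\]
is real analytic and log-convex on $\R$.
\end{prop}

\noindent{\it Proof.}
The function $\varphi(x)=\psi(e^{tD}x)$ is regular, and $K_\varphi=e^{tD}B$. For $x\in E$, formula (\ref{psi}) gives
\[(D^2\varphi(x))_E=(e^{2tD})_E\,\psi(e^{tD}x)^{-k-2}.\]
By (\ref{flagrep}) with $a=0$ and by (\ref{radial}),
\begin{equation}\label{ell}
F(t)=\int_\F(e^{2tD})_E\,|e^{tD}u|^{-k}\,d\mu_\bL(u,E)
\end{equation}
for polytopes. The integrand is continuous, so (\ref{ell}) holds for all $\bL$. In particular, $F$ is real analytic.

For the log-convexity, we may assume that $\bL$ consists of polytopes. Replacing $\bL$ by $e^{-t_0D}\bL$ translates the argument of $F$ by $t_0$ and changes $F$ by a constant factor. It is therefore enough to prove that $F''(0)\ge F'(0)^2$ when $F(0)=1$. We write $\langle\cdot\rangle$ for integration against the probability measure $\mu_\bL$, and put
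\begin{gather*}
\tau=\tr(P_ED),\qquad\delta=\tr(P_ED^2)-\tr((P_ED)^2)=\|P_{E^\perp}DP_E\|_{\mathrm{HS}}^2,\\
q=u\cdot Du,\qquad\alpha=|P_EDu|^2,\qquad\beta=|P_{E^\perp}Du|^2.
\end{gather*}
Up to terms of order $t^3$,
\[\log(e^{2tD})_E=2t\tau+2t^2\delta,\qquad\log|e^{tD}u|=tq+t^2(\alpha+\beta-q^2).\]
Hence
\begin{equation}\label{derivs}
F'(0)=\langle2\tau-kq\rangle,\qquad F''(0)=\big\langle(2\tau-kq)^2+4\delta-2k(\alpha+\beta-q^2)\big\rangle.
\end{equation}

We simplify these expressions by integrating by parts on the fan. For $N\in\mathcal N_k$ and $E=E_N$, let $J_N$ be one of the symmetric matrices $P_E$ and $\tau P_E-P_EDP_E$, with the same choice for all $N$. Let $R\in\mathcal N_{k-1}$ be a facet of $N$. Then $P_E=P_{E_R}+\nu_N\otimes\nu_N$, so that $J_N\nu_N$ equals
\[\nu_N\qquad\mbox{or}\qquad\tr(P_{E_R}D)\,\nu_N-P_{E_R}D\nu_N,\]
respectively. For fixed $R$, both expressions are linear in $\nu_N$.

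Let $Y$ be a polynomial vector field with Jacobian matrix $Y'$. Apply the divergence theorem on each $N$ to the tangent field $e^{-|x|^2/2}J_NY$, and sum with the weights $w_N$. The boundary terms cancel by (\ref{balance}), and we obtain
\begin{equation}\label{stokes}
\sum_{N\in\mathcal N_k}w_N\int_N\big(\tr(J_NY')-x\cdot J_NY\big)\,e^{-|x|^2/2}\,dx=0.
\end{equation}
In polar coordinates, terms of degree $0$, $2$, and $4$ acquire factors proportional to $1$, $k$, and $k(k+2)$. With $J_N=P_E$, the choices $Y=Dx$, $Y=(x\cdot Dx)Dx$, and $Y=D^2x$ give
\begin{gather}
\langle\tau\rangle=k\langle q\rangle,\qquad 2\langle\alpha-q^2\rangle=\langle kq^2-q\tau\rangle,\label{I1}\\
\langle\tr(P_ED^2)\rangle=k\langle\alpha+\beta\rangle.\label{I2}
\end{gather}
With $J_N=\tau P_E-P_EDP_E$ and $Y=Dx$, we get
\[\langle\tau^2-\tr((P_ED)^2)\rangle=k\langle q\tau-\alpha\rangle.\]
Adding (\ref{I2}) to this yields
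\begin{equation}\label{I3}
k\langle q\tau\rangle=\langle\tau^2+\delta-k\beta\rangle.
\end{equation}
Substituting first (\ref{I1}) and then (\ref{I3}) into (\ref{derivs}), we find that $F'(0)=\langle\tau\rangle$ and
\[
F''(0)=\langle4\tau^2-3kq\tau+4\delta-2k\beta\rangle=\langle\tau^2+\delta+k\beta\rangle\ge\langle\tau\rangle^2.
\]
\qed

\noindent{\it Proof of Theorem \ref{T4}.}
Let $k=n-j$. Up to a positive factor depending only on $n$ and $j$,
\[V_j(e^{tD}K)=e^{t\tr D}\,V(e^{-tD}B[k],K[j]).\]
By Proposition \ref{logconv}, this function of $t$ is real analytic and log-convex.

Let $\tr D=0$. The derivative of $h(e^{-tD}B,u)$ at $t=0$ is $-u\cdot Du$. Hence, as in \cite{GM}, the derivative of $V_j(e^{tD}K)$ at $t=0$ is a nonzero multiple of
\[\int_{\mathbb S^{n-1}}u\cdot Du\,dS_j(K,u).\]
This vanishes for all traceless symmetric $D$ if and only if $S_j(K,\cdot)$ is isotropic. By convexity, it vanishes if and only if $t=0$ is a global minimum. Every $T\in\mathrm{SL}(n)$ has the form $\theta e^D$ with $\theta\in\SO(n)$ and $D$ symmetric and traceless, so the characterization follows.

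Finally, suppose that $K$ is minimal and that $V_j(e^DK)=V_j(K)$ for a traceless $D\ne0$. Then $V_j(e^{tD}K)$ is constant on $[0,1]$ by convexity, and on $\R$ by analyticity. But $K$ contains a ball, and the sum of the $j$ largest eigenvalues of $D$ is positive. Therefore $V_j(e^{tD}K)\to\infty$ as $t\to\infty$, a contradiction. \qed

We end with the question left by Theorem \ref{T1}: does (\ref{main}) hold with the exponent $-n$ for all tuples $\bL$? It does for zonoids, by \cite{MY} and Jensen's inequality, and for tuples containing at least $k$ balls, by Corollary \ref{cor}. In our argument the value $-n/2$ is dictated by (\ref{FTid}), because for every $p>n/2$ the integral of $S_E^{-p}$ over $G(n,k)$ is unbounded on the positive definite matrices of determinant one. A positive answer would contain the Milman--Yehudayoff inequality and its analogues for all mixed volumes in a single statement.

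\end{document}
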